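# Wide subcategories are semistable: a direct proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yurikusa proved that every left finite wide subcategory of modules over a finite dimensional algebra is the category of semistable modules for some stability condition. His proof passes through the correspondences between wide subcategories, torsion classes and two-term silting complexes. We give a one-page proof from the definitions. The stability condition is prescribed on simple modules by
$$\theta(S)=\dim\operatorname{Hom}(M,S)-\dim\operatorname{Ext}^1(M,S)-\dim S,$$
where $\Lambda\to M$ is a smallest left approximation of the algebra by the associated torsion class. The only homological tool is the exact sequence for Hom and $\operatorname{Ext}^1$. We also give short, self-contained proofs of Yurikusa's two theorems on presilting and silting complexes, with arbitrary positive real weights.

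## 1. Introduction

### 1.1 Definitions

Let $\Lambda$ be a finite dimensional algebra over an arbitrary field $k$. Modules are finite dimensional right $\Lambda$-modules. Subcategories are full, closed under isomorphism, and contain $0$. We write $\hom$ and $\operatorname{ext}$ for the $k$-dimensions of $\operatorname{Hom}_\Lambda$ and $\operatorname{Ext}^1_\Lambda$.

A subcategory is *wide* if it is closed under kernels, cokernels and extensions. It is a *torsion class* if it is closed under quotients and extensions.

A *stability condition* is a real-valued function $\theta$ on modules that is additive on short exact sequences, that is, a linear form on $K_0(\operatorname{mod}\Lambda)\otimes\mathbb R$. Its values on the simple modules can be prescribed freely. Following King [K], a module $X$ is *$\theta$-semistable* if $\theta(X)=0$ and $\theta\le 0$ on all submodules of $X$. Equivalently, $\theta(X)=0$ and $\theta\ge0$ on all quotients of $X$. These modules form the *semistable subcategory* $\mathcal W_\theta$.

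A subcategory is *left finite* if the smallest torsion class $\mathcal T$ containing it is functorially finite, meaning that every module has a left and a right $\mathcal T$-approximation. We use only the left approximation $\Lambda\to M$ of $\Lambda$, which we record by the image $m$ of $1$. Thus an *approximating pair* $(M,m)$ consists of $M\in\mathcal T$ and $m\in M$ such that the linear map
$$\operatorname{ev}_X:\operatorname{Hom}(M,X)\to X,\qquad f\mapsto f(m),$$
is surjective for every $X\in\mathcal T$.

### 1.2 The theorems

The main theorem is [Y, Theorem 1.2], which we prove in the following explicit form.

**Theorem A.** *Let $\mathcal W$ be a left finite wide subcategory, and let $\mathcal T$ be the smallest torsion class containing it. Choose an approximating pair $(M,m)$ for $\mathcal T$ with $\dim M$ minimal. Define a stability condition by*
$$\theta(S)=\hom(M,S)-\operatorname{ext}(M,S)-\dim S\qquad(S\text{ simple}).\tag{1}$$
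*Then $\mathcal W=\mathcal W_\theta$. Consequently, the left finite wide subcategories are exactly the left finite semistable subcategories.*

As in [Y], this equality adds left finite semistable subcategories to the bijections of [AIR] and [MS]. We neither use nor reprove those earlier bijections.

Yurikusa deduces the equality from two further results, [Y, Theorems 1.4 and 1.3], and we prove these too. A *two-term complex* is a complex $U$ of projective modules in degrees $-1$ and $0$. It is *presilting* if $\operatorname{Hom}(U,U[1])=0$ in the homotopy category $\mathsf K^{\rm b}(\operatorname{proj}\Lambda)$. It is *silting* if it also generates that category as a thick subcategory. The Euler form is
$$\langle U,X\rangle=\sum_j(-1)^j\dim\operatorname{Hom}(U,X[j]).$$
We write $\nu$ for the Nakayama functor and $\perp$ for orthogonals with respect to Hom. The categories $\operatorname{add}N$ and $\operatorname{Fac}N$ consist of the summands and the quotients, respectively, of finite direct sums of copies of $N$.

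**Theorem B.** *Let $U\cong\bigoplus_i U_i$ be a two-term presilting complex, and let $\theta=\sum_i a_i\langle U_i,-\rangle$ with real numbers $a_i>0$. Then*
$$\mathcal W_\theta={}^\perp H^{-1}(\nu U)\cap H^0(U)^\perp.$$

**Theorem C.** *Let $T=T_\lambda\oplus T_\rho$ be a two-term silting complex, decomposed so that there is a triangle $\Lambda\to T'\to T''\to\Lambda[1]$ with $\operatorname{add}T'=\operatorname{add}T_\lambda$ and $\operatorname{add}T''=\operatorname{add}T_\rho$. Let $T_\rho\cong\bigoplus_iU_i$, and let $\theta=\sum_i a_i\langle U_i,-\rangle$ with real numbers $a_i>0$. Then*
$$\mathcal W_\theta=\operatorname{Fac}H^0(T)\cap H^0(T_\rho)^\perp.$$

### 1.3 Previous proofs

Yurikusa proves Theorem B using Serre duality and two torsion pairs attached to $U$. The theorem was obtained independently by Brüstle, Smith and Treffinger and, as reported in [Y], by Speyer and Thomas. The shortest proofs I know are the following two.

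- The proof in [BST, Lemma 3.12 and Proposition 3.13] uses one torsion pair and a formula of Auslander and Reiten involving the translate $\tau$.
- The 2026 proof of Igusa and Todorov [IgT, §3] uses a four-term exact sequence involving $\tau$ and tests semistability on the image of a single map. It treats real weights by a separate density argument.

Passing from Theorem B to Theorem A requires a presilting complex that describes the given $\mathcal W$. In [Y] this step relies on:

1. the bijections between functorially finite torsion classes, support $\tau$-tilting modules and two-term silting complexes [AIR, Theorems 2.7 and 3.2];
2. the bijection with left finite wide subcategories [MS, Theorem 3.10];
3. the triangle and decomposition in Theorem C [AI, Proposition 2.24];
4. the coincidence of the two torsion pairs of a silting complex [AIR, Proposition 2.16].

One can shorten this route by taking the complex from the proof of [MS, Proposition 4.4] and then applying [BST] or [IgT]. That proposition still rests on [AIR, Theorem 2.7] and on a construction in the derived category. Recent accounts, such as [As, §2], also pass from functorially finite torsion classes to stability conditions through (1). I know of no earlier proof of Theorem A for arbitrary algebras that avoids this theory.

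### 1.4 What is new

The main contribution is the direct proof of Theorem A in Section 2. It uses none of (1)–(4), and it does not use Theorems B or C. It involves no complexes, projective presentations, Auslander–Reiten translation or duality. Defining $\theta$ on simple modules makes it additive automatically, and one induction then shows that
$$\theta(X)=\dim\{f:M\to X\mid f(m)=0\}\qquad(X\in\mathcal T).$$
This identity replaces the construction of a silting complex.

The three lemmas of Section 2 have classical antecedents, but each is proved here in a few lines.

- The numbers $\hom(M,S)-\operatorname{ext}(M,S)$ are, up to normalization, the coordinates of the $g$-vector of $M$. Lemma 1 could be deduced, using $\tau$, from [AR, Theorem 1.4] and [AS, Proposition 5.8].
- Lemma 2 is the usual argument for minimal approximations; compare [MS, Lemma 3.7].
- Lemma 3 is one half of [MS, Proposition 3.3], which builds on [InT]. We combine it with Lemma 2 as in the proof of [MS, Lemma 3.8].

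Section 3 proves Theorems B and C. The outline for Theorem B is that of [BST] and [IgT]. The simplification is that a one-line homotopy computation replaces the use of $\tau$ and torsion pairs, while all real weights are treated at once. Theorem C then follows without (4).

## 2. Proof of Theorem A

Keep the notation of Theorem A. For any module $X$, the modules $Y$ with $\operatorname{Hom}(Y,X)=0$ form a torsion class. If this class contains $\mathcal W$, it contains $\mathcal T$. Hence:

$(*)$ *A module that receives a nonzero map from an object of $\mathcal T$ receives one from an object of $\mathcal W$.*

**Lemma 1.** *Every module $X$ satisfies $\theta(X)\le\hom(M,X)-\dim X$. Equality holds if $\operatorname{Ext}^1(M,-)$ vanishes on all quotients of $X$.*

*Proof.* Use induction on $\dim X$, the case $X=0$ being clear. For a simple submodule $S\subseteq X$, the exact sequence
$$0\to\operatorname{Hom}(M,S)\to\operatorname{Hom}(M,X)\to\operatorname{Hom}(M,X/S)\to\operatorname{Ext}^1(M,S)\to\operatorname{Ext}^1(M,X)$$
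and the definition of $\theta(S)$ give
$$\theta(S)+\bigl(\hom(M,X/S)-\dim X/S\bigr)\le\hom(M,X)-\dim X,$$
with equality if $\operatorname{Ext}^1(M,X)=0$. Apply the induction hypothesis to $X/S$. ∎

**Lemma 2.** *Every map $p:Y\to M$ with $Y\in\mathcal T$ and $m\in p(Y)$ is a split epimorphism. In particular, $\operatorname{Ext}^1(M,X)=0$ for all $X\in\mathcal T$.*

*Proof.* Choose $y\in Y$ with $p(y)=m$, and $s:M\to Y$ with $s(m)=y$. The submodule $ps(M)$ lies in $\mathcal T$ and contains $m$. By restriction of maps, $(ps(M),m)$ is an approximating pair. Minimality gives $ps(M)=M$, so $ps$ is an automorphism and $p$ splits. The last assertion follows because $\mathcal T$ is closed under extensions. ∎

**Lemma 3.** *If $f:Y\to W$ is a map with $Y\in\mathcal T$ and $W\in\mathcal W$, then $\ker f\in\mathcal T$.*

*Proof.* Use induction on $\dim Y$. If $Y\ne0$, then $(*)$ gives a nonzero map $u:V\to Y$ with $V\in\mathcal W$. The induced map $\bar f:Y/u(V)\to W/fu(V)$ goes from a smaller object of $\mathcal T$ to an object of $\mathcal W$, so $\ker\bar f\in\mathcal T$. Also $\ker(fu)\in\mathcal W$. The exact sequence
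$$\ker(fu)\xrightarrow{\,u\,}\ker f\longrightarrow\ker\bar f\longrightarrow0$$
now shows that $\ker f\in\mathcal T$. ∎

**Proof that $\mathcal W\subseteq\mathcal W_\theta$.** Since $\mathcal T$ is closed under quotients, Lemmas 1 and 2 give
$$\theta(X)=\hom(M,X)-\dim X=\dim\ker\operatorname{ev}_X\ge0\qquad(X\in\mathcal T).$$
Let $W\in\mathcal W$ and $f\in\ker\operatorname{ev}_W$. The submodule $\ker f\subseteq M$ contains $m$, and it lies in $\mathcal T$ by Lemma 3. By Lemma 2 it equals $M$, so $f=0$. Thus $\theta(W)=0$. All quotients of $W$ lie in $\mathcal T$, where $\theta\ge0$, so $W$ is semistable.

**Proof that $\mathcal W_\theta\subseteq\mathcal W$.** If $\theta(Z)=0$, then $\hom(M,Z)\ge\dim Z$ by Lemma 1. With $(*)$, this gives:

$(**)$ *Every nonzero module $Z$ with $\theta(Z)=0$ receives a nonzero map from an object of $\mathcal W$.*

Let $X\neq0$ be semistable, and use induction on $\dim X$. By $(**)$ there is a nonzero map $f:W\to X$ with $W\in\mathcal W$. Choose it with $\dim W$ minimal. Its image $I$ lies in $\mathcal T$ and is a submodule of $X$, so $\theta(I)=0$. Hence $\theta(\ker f)=\theta(X/I)=0$.

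If $\ker f\ne0$, then $(**)$ gives a nonzero map $u:V\to\ker f$ with $V\in\mathcal W$. Then $f$ factors through the smaller module $W/u(V)\in\mathcal W$, contrary to our choice. Therefore $I\cong W\in\mathcal W$.

The module $X/I$ is semistable, because $\theta(X/I)=0$ and its quotients are quotients of $X$. By induction $X/I\in\mathcal W$, and closure under extensions gives $X\in\mathcal W$.

**The last assertion.** It remains to recall why $\mathcal W_\eta$ is wide for every stability condition $\eta$. Let $X,Y\in\mathcal W_\eta$. The image of a map $f:X\to Y$ is a quotient of $X$ and a submodule of $Y$. So $\eta$ vanishes on it, and hence on $\ker f$ and $\operatorname{coker}f$. The kernel inherits the condition on submodules from $X$, and the cokernel inherits the condition on quotients from $Y$. Finally, $\eta$ vanishes on any extension $E$ of $Y$ by $X$. Every submodule of $E$ is an extension of a submodule of $Y$ by a submodule of $X$, so $E$ is semistable. ∎

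## 3. Proofs of Theorems B and C

This section is independent of Section 2. For a two-term complex $U=(P\xrightarrow{\sigma}Q)$ and a module $X$, consider the linear map
$$\sigma_X:\operatorname{Hom}(Q,X)\to\operatorname{Hom}(P,X),\qquad f\mapsto f\sigma.$$
This is the Hom complex from $U$ to $X$. Therefore
$$\ker\sigma_X=\operatorname{Hom}(U,X)=\operatorname{Hom}(H^0(U),X),\qquad\operatorname{coker}\sigma_X=\operatorname{Hom}(U,X[1]),$$
and $\operatorname{Hom}(U,X[j])=0$ for $j\ne0,1$.

The functor $\nu$ is needed only to read the statement of Theorem B. With $D=\operatorname{Hom}_k(-,k)$, the natural isomorphism $\operatorname{Hom}(X,\nu P)\cong D\operatorname{Hom}(P,X)$ identifies $\operatorname{Hom}(X,\ker\nu\sigma)$ with $D\operatorname{coker}\sigma_X$. So Theorem B says:
$$X\text{ is }\theta\text{-semistable}\iff\sigma_X\text{ is bijective}.\tag{2}$$

**Lemma 4.** *If $U$ is presilting and $L$ is a quotient of $H^0(U)$, then $\sigma_L$ is surjective.*

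*Proof.* Take a surjection $f:Q\to L$ with $f\sigma=0$. Since $P$ is projective, any map $P\to L$ has the form $fh$ with $h:P\to Q$. The presilting condition says that $h=\sigma s+t\sigma$ for some $s\in\operatorname{End}P$ and $t\in\operatorname{End}Q$. Thus $fh=(ft)\sigma$. ∎

**Proof of Theorem B.** We have
$$\theta(X)=\sum_i a_i\dim\operatorname{Hom}(U_i,X)-\sum_i a_i\dim\operatorname{Hom}(U_i,X[1]).$$
Both sums are nonnegative. The first vanishes exactly when $\sigma_X$ is injective, and the second exactly when $\sigma_X$ is surjective.

Suppose $\sigma_X$ is bijective. Then $\theta(X)=0$. For each submodule $L\subseteq X$, the restriction $\sigma_L$ is injective, so $\theta(L)\le0$. Thus $X$ is semistable.

Conversely, let $X$ be semistable. Take $f\in\ker\sigma_X$ and put $L=f(Q)$. By Lemma 4, $\sigma_L$ is surjective. Since $\theta(L)\le0$, it is also injective, so $f=0$. Hence $\sigma_X$ is injective. Since $\theta(X)=0$, it is also surjective. ∎

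**Proof of Theorem C.** By (2) for $U=T_\rho$, it suffices to show that
$$X\in\operatorname{Fac}H^0(T)\iff\operatorname{Hom}(T_\rho,X[1])=0.$$
The forward implication follows from Lemma 4 applied to the presilting complexes $T^{\oplus n}$. For the converse, the triangle gives an exact sequence
$$\operatorname{Hom}(T',X)\to\operatorname{Hom}(\Lambda,X)\to\operatorname{Hom}(T'',X[1])=0.$$
So every element of $X$ lies in the image of a map $H^0(T')\to X$. Since $T'\in\operatorname{add}T$, we get $X\in\operatorname{Fac}H^0(T)$. ∎

## 4. An example and an extension

**Example.** As in [Y, §2], let $\Lambda$ be the path algebra of the cycle $1\to2\to3\to1$ modulo all paths of length three. Let $B$ be the uniserial module of length two with top $S_2$ and socle $S_3$, and let $\mathcal W=\operatorname{add}B$. Then $\mathcal T=\operatorname{add}(B\oplus S_2)$.

A smallest approximating pair is $(B^2,(b,b'))$, where $b,b'$ is a basis of $B$. The first syzygy of $B$ is $S_1$, so the formula of Theorem A gives
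$$\bigl(\theta(S_1),\theta(S_2),\theta(S_3)\bigr)=(-3,\,1,\,-1).$$
This is the form in [Y, §2] with weights $a_{U_1}=1$ and $a_{U_2}=3$, obtained here without finding a silting complex.

**Finitely generated algebras.** Section 2 needs only an approximating pair and finite dimensional $\operatorname{Ext}^1$ spaces. It therefore also proves the following statement, in a category that may have no nonzero projective objects.

*Let $\Lambda$ be a finitely generated $k$-algebra, and let $\mathcal W$ be a wide subcategory of the category of finite dimensional $\Lambda$-modules. If the smallest torsion class containing $\mathcal W$ is $\operatorname{Fac}N$ for a finite dimensional module $N$, then $\mathcal W=\mathcal W_\theta$ for an integer-valued stability condition $\theta$.*

Indeed, the $\operatorname{Ext}^1$ spaces are finite dimensional because an extension cocycle is determined by its values on the generators of $\Lambda$. If $n_1,\dots,n_d$ is a basis of $N$, then every element of a module $X\in\operatorname{Fac}N$ has the form $\sum_i f_i(n_i)$ with $f_i\in\operatorname{Hom}(N,X)$. So $(N^d,(n_1,\dots,n_d))$ is an approximating pair. Choose one of minimal dimension, and Section 2 applies verbatim.
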